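\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\overline{\Gamma}_k}

\begin{document}
\title[The $k$-Hessian equation by comparison of masses]
{Interior $W^{2,p}$ estimates for the $k$-Hessian equation by comparison of masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J60; Secondary 35B65.}
\keywords{$k$-Hessian equation, Hessian measures, $W^{2,1}$ and $W^{2,p}$ estimates.}

\begin{abstract}
We give a short proof of two theorems of Lyu on continuous $k$-convex solutions of $\sigma_k(D^2u)=f$. If $f$ lies between two positive constants, then $u\in W^{2,1}_{\rm loc}$. If moreover $f$ is continuous and $u$ belongs to $W^{2,k(k-1)/2}_{\rm loc}$ or to $C^{1,\beta}_{\rm loc}$ with $\beta>1-2/k$, then $u\in W^{2,p}_{\rm loc}$ for all finite $p$. Both results come from one inequality, which compares the Hessian measure of $u$ with that of the mean of $u$ and an envelope of its mollifications. We use no Pogorelov estimate, no auxiliary $k$-Hessian Dirichlet problem and no compactness argument.
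\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain and let $2\le k\le n$. This paper concerns the integrability of the second derivatives of solutions to
\[
\sigma_k(D^2u)=f\quad\text{in }\Omega .
\]
Here $\sigma_k(A)$ is the $k$-th elementary symmetric function of the eigenvalues of a symmetric matrix $A$. Let $\Gamma_k$ be the cone of matrices on which $\sigma_1,\dots,\sigma_k$ are positive. A continuous function $u$ is $k$-convex, written $u\in\Phi^k(\Omega)$, if every $C^2$ function touching it from above has Hessian in $\Gb$ at the contact point. We read the equation in terms of the Hessian measure $\mu_k$ of Trudinger-Wang \cite{TW1,TW2}, and assume throughout that
\begin{equation}\label{eq}
u\in C^0(\Omega)\cap\Phi^k(\Omega),\qquad \mu_k[u]=f\,dx,\qquad 0<\lambda\le f\le\Lambda<\infty .
\end{equation}

When $k=n$, regularity in $W^{2,1}_{\rm loc}$ is due to De Philippis-Figalli \cite{DPF} for strictly convex solutions and to Mooney \cite{M1,M2} in general. Lyu proved it for $k=2$ in \cite{L2} and for all $k$ in \cite[Theorem 1.1]{L}. We reprove this result, together with a rate of uniform integrability.

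\begin{theorem}\label{thm1}
If \eqref{eq} holds, then $u\in W^{2,1}_{\rm loc}(\Omega)$, and
\[
\|D^2u\|_{L^1(B_r)}\le C(n)r^{n-2}\|u\|_{L^\infty(B_{2r})}
\]
whenever $B_{2r}\Subset\Omega$. In addition, with $C$ determined by $n,k,\lambda,\Lambda,r$ and $\|u\|_{L^\infty(B_{2r})}$,
\begin{equation}\label{log}
\int_{B_r\cap\{\Delta u>t\}}\Delta u\,dx\le C(\log t)^{-1/2}\qquad(t\ge2).
\end{equation}
\end{theorem}

Estimate \eqref{log} extends to all $k$ the logarithmic gain found by Mooney \cite{M2} for $k=n$.

For continuous $f$ and $k=n$, Caffarelli \cite{C} obtained $W^{2,p}$ estimates for strictly convex solutions. Strict convexity holds above the exponents
\[
q_*=\frac{k(k-1)}2\qquad\text{and}\qquad\beta_*=1-\frac2k
\]
in the Sobolev and H\"older scales by Urbas \cite{U}, and at $q_*$ by Collins-Mooney \cite{CM}. The main theorem of Lyu \cite[Theorem 1.2]{L} covers every $k$ under these same conditions.

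\begin{theorem}\label{thm2}
Let \eqref{eq} hold with $f\in C^0(\Omega)$. Suppose that $u\in W^{2,q_*}_{\rm loc}(\Omega)$, or that $u\in C^{1,\beta}_{\rm loc}(\Omega)$ with $\beta_*<\beta<1$. Then, for all $1<p<\infty$ and all concentric balls $B_r\Subset B_R\Subset\Omega$, we have $u\in W^{2,p}(B_r)$ and
\[
\|u\|_{W^{2,p}(B_r)}\le C .
\]
If $k=2$, the constant is determined by $n,\lambda,\Lambda,p,r,R$, $\|u\|_{L^\infty(B_R)}$ and a modulus of continuity of $f$ on $\overline{B_R}$. If $k\ge3$, it also depends on $k$ and, according to the hypothesis, on $\|u\|_{W^{2,q_*}(B_R)}$ or on $\beta$ and $[\nabla u]_{C^{0,\beta}(B_R)}$.
\end{theorem}

The proof in \cite{L} first separates $u$ from the solution of the homogeneous equation. Building on Chen-Zhou-Zhu \cite{CZZ}, it then solves a Dirichlet problem whose density depends on the Laplacian of the unknown. It proves a stability estimate and a weighted Pogorelov estimate for that problem, and obtains the uniform bound by compactness. We replace these steps by the following observation.

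Let $u_r$ denote the mollification of $u$ at scale $r$. For large $P$ put
\[
v=\max_r\,(u_r-Pr^2),\qquad E=\{v>u\}.
\]
The set $E$ contains the points where $\Delta u\gg P$. At each point of $E$, the function $v$ is touched from below by a subsolution whose Laplacian is comparable to $P$. Suppose for a moment that $E$ stays away from the boundary. Then $(u+v)/2$ has no more Hessian mass on $E$ than $u$ has. But the mean of two matrices in $\Gamma_k$ with very different traces has a large $\sigma_k$. Hence
\[
\int_E\max\Big\{1,\ c\,\frac{\Delta u}P,\ c\,\frac P{\Delta u}\Big\}\,dx\le\frac\Lambda\lambda\,|E| .
\]
If $\Lambda/\lambda$ is close to one, then $\Delta u$ is comparable to $P$ on nearly all of $E$, and this gives the decay of its level sets. The Sobolev and H\"older hypotheses are needed only to cut $E$ off near the boundary.

Several ingredients are borrowed. A dyadic version of $v$ and the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$ are used in \cite[Section 2]{L} to prove $W^{2,1}$ regularity. Our cutoff adapts the barriers of \cite[Section 3]{L}. Formula \eqref{mean} and an iteration on shrinking balls appear in Jin-Liu-Zhang \cite{JLZ}, who compare mollifications pointwise and treat H\"older densities and densities with $\Delta f^{1/k}$ bounded below. Related comparisons of masses were made by Demailly et al.\ \cite{D} with the Kiselman-Legendre transform, and by Liu-Lu \cite{LL} with an obstacle problem. Our contribution is the displayed inequality and the deduction of both theorems from it. The further results of \cite{L}, on bounded Hessians, $C^{2,\alpha}$ regularity and the boundary, are not treated here.

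Section 2 proves a localized form of the inequality. Sections 3 and 4 deduce Theorems \ref{thm1} and \ref{thm2}.

\section{Comparison with an envelope}

Unless stated otherwise, $c$ and $C$ in this section depend only on $n$ and $k$. Fix a smooth, radial, nonincreasing probability density $\rho$ with $\{\rho>0\}=B_1$. Write $\rho_r=r^{-n}\rho(\cdot/r)$, $w_r=w*\rho_r$ and $w_0=w$.

\subsection{Standard facts}

We use the following algebraic facts \cite{CNS3,T,W}. The cone $\Gamma_k$ is open and convex, $\Gb$ contains the nonnegative matrices, and $\sigma_k=0$ on $\partial\Gamma_k$. On $\Gamma_k$ the Frobenius norm satisfies $|A|\le\tr A$, and $D\sigma_k$ is positive definite with trace $(n-k+1)\sigma_{k-1}$. The functions
\[
G=\sigma_k^{1/k}\qquad\text{and}\qquad Q=(\sigma_k/\sigma_1)^{1/(k-1)}
\]
are concave on $\Gamma_k$. Being positive and homogeneous of degree one, they do not decrease when an element of $\Gb$ is added. Consequently, if $A,A'\in\Gamma_k$ and $\sigma_k(A),\sigma_k(A')\ge\theta$, then
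\begin{equation}\label{gain}
\sigma_k\Big(\frac{A+A'}2\Big)\ge\theta\max\Big\{1,\ 2^{-k}\frac{\tr A}{\tr A'},\ 2^{-k}\frac{\tr A'}{\tr A}\Big\}.
\end{equation}
The first bound is the concavity of $G$. The other two follow from $Q(A+A')\ge Q(A')$ and $Q(A+A')\ge Q(A)$.

From \cite{TW1,TW2} we need the following properties of continuous $k$-convex functions.
\begin{itemize}
\item They are subharmonic, and the class is preserved by convex combinations, maxima and mollification.
\item The measure $\mu_k[w]$ depends locally on $w$, equals $\sigma_k(D^2w)\,dx$ if $w\in C^2$, and is weakly continuous under locally uniform convergence.
\item If $\mu_k[w]\ge\mu_k[w']$ in a ball and $w\le w'$ on its boundary, then $w\le w'$ in the ball.
\item If $w$ is smooth in $U$ and $U'\Subset U$, then $\int_{U'}\sigma_{k-1}(D^2w)\,dx\le C(U',U)\|w\|_{L^\infty(U)}^{k-1}$.
\end{itemize}
Since $|D^2w_r|\le\Delta w_r$, the distribution $D^2w$ is a measure and $|D^2w|\le\Delta w$. Let $\nabla^2w$ be the density of its absolutely continuous part. As $D^2w_r\to\nabla^2w$ a.e., Fatou's lemma and weak continuity give
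\begin{equation}\label{fatou}
\mu_k[w]\ge\sigma_k(\nabla^2w)\,dx .
\end{equation}

After rescaling, we work from now on with $u\in C^0(B_4)\cap\Phi^k(B_4)$ such that
\begin{equation}\label{norm}
\mu_k[u]=f\,dx,\qquad 1\le f\le\Lambda,\qquad |u|\le M,\qquad M\ge1 .
\end{equation}
Write $\mu=\Delta u=T\,dx+\mu^s$, where $\mu^s$ is singular. Testing against a cutoff gives $\mu(B_3)\le CM$.

If $\varphi\in C^2$ touches $u$ from above at $x$, then $\sigma_k(D^2\varphi(x))\ge1$. If it touches from below and $D^2\varphi(x)\in\Gamma_k$, then $\sigma_k(D^2\varphi(x))\le\Lambda$. Otherwise a quadratic polynomial with Hessian $D^2\varphi(x)\pm\eps I$ would violate the comparison principle on a small ball.

For fixed $H\in\Gamma_k$, concavity gives $DG(H)[A]\ge G(A)$ on $\Gb$, so $DG(H)[D^2u]\ge1$ in the viscosity sense. After subtracting a quadratic and changing variables linearly, this says that a function is subharmonic. It therefore holds for $u_r$ as well. Taking $H=D^2u_r(x)+\eps I$ gives $G(H)=DG(H)[H]\ge1$. Hence
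\begin{equation}\label{sub}
D^2u_r\in\Gamma_k,\quad\sigma_k(D^2u_r)\ge1,\qquad\text{and}\qquad\nabla^2u\in\Gamma_k,\quad\sigma_k(\nabla^2u)\ge1\quad\text{a.e.}
\end{equation}

\subsection{Comparison of masses}

\begin{lemma}\label{mass}
Let $U\subset B_4$ be open, and let $w\in C^0(U)$ satisfy $w\le M$ and be $k$-convex in $O=\{w>u\}$. For $0\le\chi\in C_c^\infty(U)$ there is $C=C(n,k,M,U,\chi)$ such that
\[
\int_O\chi\,\sigma_k(\nabla^2w)\,dx\le\Lambda\int_O\chi\,dx+C\sup_{\supp\nabla\chi}(w-u)_+ .
\]
\end{lemma}

\begin{proof}
For $t>0$, the function $z=\max\{u,w-t\}$ is $k$-convex in $U$. The tensor $D\sigma_k$ of a smooth Hessian is divergence free, so
\[
\int\chi\big(\sigma_k(D^2z_r)-\sigma_k(D^2u_r)\big)
=\int_0^1\!\!\int(z_r-u_r)\,D\sigma_k\big(\theta D^2z_r+(1-\theta)D^2u_r\big)[D^2\chi]\,dx\,d\theta .
\]
Apply the local bound for $\sigma_{k-1}$ and let $r\to0$. This gives
\[
\int\chi\,d\mu_k[z]\le\int\chi f\,dx+C\sup_{\supp\nabla\chi}(w-u)_+ .
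\]
On the open set $\{w<u+t\}$ we have $\mu_k[z]=f\,dx$. Cancel this part from both sides. What remains of the integral on the right is at most $\Lambda\int_O\chi$. On $\{w>u+t\}$ we have $\mu_k[z]=\mu_k[w]$. Now use \eqref{fatou} and let $t\to0$.
\end{proof}

\subsection{The envelope}

Put $\kappa(y)=\int_{|y|}^\infty t\rho(te_1)\,dt$ and $\kappa_r=r^{-n}\kappa(\cdot/r)$. Then $0\le\kappa\le\rho/2$, and $\kappa\ge c$ on $B_{1/2}$. From $\nabla\kappa=-y\rho$ we get $\partial_r\rho_r=r\Delta\kappa_r$, and so
\begin{equation}\label{mean}
u_r(x)-u(x)=\int_0^rt\,(\kappa_t*\mu)(x)\,dt\qquad(x\in B_3,\ 0<r\le1).
\end{equation}
For $P\ge18M$ define, in $B_3$,
\[
v=\max_{0\le r\le1}(u_r-Pr^2),\qquad h=v-u,\qquad E=\{h>0\}.
\]
The function $v$ is continuous and $u\le v\le M$. Every maximizing radius satisfies
\begin{equation}\label{radius}
r\le(2M/P)^{1/2}\le1/3 .
\end{equation}

\begin{lemma}\label{env}
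There is $C_0=C_0(n)\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] If $x\in E$ and $r$ is a maximizing radius at $x$, then $r>0$ and $4P\le\Delta u_r(x)\le C_0P$.
\item[(ii)] If $x\in B_3\setminus E$, then $\mu(B_r(x))\le C_0P|B_r|$ for $0<r\le1/3$. In particular, $T\le C_0P$ a.e.\ in $B_3\setminus E$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $u_{3r}(x)-u_r(x)\le9Pr^2$ by the definition of $v$. Integrating over $2r<t<3r$ in \eqref{mean} bounds the same difference below by $cr^{2-n}\mu(B_r(x))$. This gives (ii). It also gives the upper bound in (i), because $\Delta u_r(x)\le Cr^{-n}\mu(B_r(x))$. At a maximizing radius the derivative in $r$ vanishes, so $\kappa_r*\mu(x)=2P$. Hence $\Delta u_r(x)=\rho_r*\mu(x)\ge4P$.
\end{proof}

\subsection{The main inequality}

Set $K=2^{k+1}C_0$ and
\[
\Theta=\max\Big\{1,\ \frac{2T}{KP},\ \frac{2P}{KT}\Big\}.
\]

\begin{proposition}\label{main}
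There is $c_0=c_0(n,k)>0$ such that the following holds for $0<\eps\le1/8$ and $\delta=c_0\eps P^{1-k}$. Let $U\subset B_3$ be open, let $0\le\psi\in C^2(U)$, and suppose that
\begin{equation}\label{cut}
\delta I-D^2\psi\in\Gb\qquad\text{in }O:=\{x\in U:h(x)>\psi(x)\}.
\end{equation}
Then, for $0\le\chi\in C_c^\infty(U)$ and with $C=C(n,k,M,U,\chi)$,
\begin{equation}\label{key}
(1-\eps)\int_O\chi\,\Theta\,dx\le\Lambda\int_O\chi\,dx+C\sup_{\supp\nabla\chi}(h-\psi)_+ .
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in O$, take a maximizing radius $r$ at $x$, and put $H=D^2u_r(x)$. By \eqref{sub} and Lemma \ref{env}, we have $\sigma_k(H)\ge1$ and $|H|\le C_0P$. Along the segment from $H$ to $A'=H-\delta I$, the polynomial $\sigma_k$ changes by at most $C\delta P^{k-1}$. For small $c_0$ it therefore stays positive, and
\[
A'\in\Gamma_k,\qquad\sigma_k(A')\ge1-\eps,\qquad P\le\tr A'\le C_0P .
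\]
The function $u_r-Pr^2-\psi$ touches $v-\psi$ from below at $x$. By \eqref{cut}, its Hessian there lies in $A'+\Gb$. The same is then true of any $C^2$ function touching $v-\psi$ from above at $x$, so $v-\psi$ is $k$-convex in $O$.

The maximizing radii are locally bounded below in $E$, so $v$ is locally semiconvex there. By Alexandrov's theorem \cite[Section 6.4]{EG}, at almost every $x\in E$ it has a second order expansion with Hessian $\nabla^2v(x)$. Thus $\nabla^2(v-\psi)(x)\in A'+\Gb$ for almost every $x\in O$.

Now put $w=\frac12(u+v-\psi)$. Then $O=\{w>u\}$, and $w$ is $k$-convex in $O$. By \eqref{sub} and \eqref{gain} with $A=\nabla^2u(x)$, we have $\sigma_k(\nabla^2w)\ge(1-\eps)\Theta$ a.e.\ in $O$. Lemma \ref{mass} completes the proof.
\end{proof}

\section{Interior $W^{2,1}$ regularity}

We apply \eqref{key} with $\psi=0$ and control its last term by a Lipschitz bound. Constants in this section depend on $n,k,\Lambda$ and $M$.

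\subsection{A Lipschitz bound}

The next lemma is a special case of the gradient estimates of He \cite{He} and Liu-Ma-Zang \cite{LMZ}. We include a direct proof by the method of Ishii-Lions \cite{IL}. The reflection and the matrix inequality in it are those used in \cite[Section 2]{LMZ} for the homogeneous equation.

\begin{lemma}\label{lip}
Under \eqref{norm}, $u$ is Lipschitz in $B_3$ with constant $L=2n(9M+\Lambda^{1/k})$.
\end{lemma}

\begin{proof}
Let $b=9M$, $\phi(t)=t-t^2$ and $z\in B_3$. We claim that, for small $r>0$,
\[
u_r(x)-u(y)-L\phi(|x-y|)-b|x-z|^2\le\|u_r-u\|_{L^\infty(B_{7/2})}
\]
whenever $|x-z|\le1/2$ and $|x-y|\le1/4$. The lemma follows on taking $x=z$ and letting $r\to0$.

If the claim fails, the left side has its maximum at an interior point with $x\ne y$. We may assume that $x-y$ is a positive multiple of $e_1$. The matrix $X=D^2u_r(x)\in\Gamma_k$ then satisfies $X_{11}\le-2L+2b\le-L$. Let $S=I-2e_1\otimes e_1$. The variations $(x+\xi,y+\xi)$ and $(x+S\xi,y+\xi)$ produce two smooth functions touching $u$ from below at $y$. Their Hessians are $X-2bI$ and $SXS+8Le_1\otimes e_1-2bI$. Their mean also touches from below, and has Hessian
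\[
Y=X'+4Le_1\otimes e_1-2bI,\qquad X'=\tfrac12(X+SXS)\in\Gamma_k .
\]
Note that $e_1$ is an eigenvector of $X'$ with eigenvalue $X_{11}$.

If $\nu$ is the eigenvalue vector of a matrix in $\Gamma_k$ and $\nu_1\le0$, then
\[
\partial_1\sigma_k(\nu)=\sigma_{k-1}(\nu)-\nu_1\partial_1\sigma_{k-1}(\nu)\ge\sigma_{k-1}(\nu)\ge\frac1n\sum_i\partial_i\sigma_k(\nu).
\]
Hence $\sigma_k$ does not decrease along $X'+t(e_1\otimes e_1-I/n)$ for $0\le t\le L$, and this segment stays in $\Gamma_k$. It follows that $Y\in(L/n-2b)I+\Gamma_k$. Since $L/n-2b=2\Lambda^{1/k}$, we get $Y\in\Gamma_k$ and $\sigma_k(Y)>\Lambda$, a contradiction.
\end{proof}

\subsection{Absolute continuity}

\begin{proof}[Proof of Theorem \ref{thm1}]
Rescale $B_{2r}$ to $B_4$ so that \eqref{norm} holds. By Lemma \ref{lip} and \eqref{radius}, we have $h\le\max_{s\ge0}(Ls-Ps^2)\le C/P$ in $B_{5/2}$. Fix $\chi\in C_c^\infty(B_{5/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{9/4}$. Proposition \ref{main} with $U=B_3$, $\psi=0$ and $\eps=1/8$ gives
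\[
\int_E\chi\,\frac P{KT}\le\Lambda\int_E\chi+\frac CP .
\]
Let $N(t)=|B_3\cap\{T>t\}|$. Then $\int_E\chi\le N(t)+t\int_E\chi/T$. Inserting the last estimate and absorbing, we find
\begin{equation}\label{small}
P\,|E\cap B_{9/4}|\le2PN(t)+\frac{Ct}P\qquad\text{if }P\ge2K\Lambda t .
\end{equation}

Next we show that, for large $P$,
\begin{equation}\label{rev}
\mu^s(B_2)+\int_{B_2\cap\{T>2^nC_0P\}}T\le CP\,|E\cap B_{9/4}| .
\end{equation}
The argument is that of Stein's reverse weak type inequality \cite{S}. Let $F$ be the set of $x\in B_2$ such that $\mu(B_s(x))>2^nC_0P|B_s|$ for some $s=5^{-j}$ with $j\ge2$. By differentiation of measures, the left side of \eqref{rev} is at most $\mu(F)$. For $x\in F$ take the largest such $s$. Since $\mu(B_3)\le C$ and $P$ is large, we have $j\ge3$, and therefore $\mu(B_{5s}(x))\le CP|B_s|$. Every $y\in B_s(x)$ satisfies $\mu(B_{2s}(y))>C_0P|B_{2s}|$, so $B_s(x)\subset E\cap B_{9/4}$ by Lemma \ref{env}(ii). Vitali's covering lemma now gives \eqref{rev}.

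Let $\ell$ be large. Since $\int_0^\infty N(t)\,dt\le C$, there is $t\in[e^\ell,e^{2\ell}]$ with $tN(t)\le C/\ell$. Take $P=t\sqrt\ell$ in \eqref{small} and \eqref{rev}. As $2^nC_0P\le e^{3\ell}$, we obtain
\[
\mu^s(B_2)+\int_{B_2\cap\{T>e^{3\ell}\}}T\le\frac C{\sqrt\ell}.
\]
Thus $\mu^s(B_2)=0$ and \eqref{log} holds. Because $|D^2u|\le\Delta u$, we conclude that $u\in W^{2,1}_{\rm loc}$.

Finally, in the original variables, let $0\le\eta\in C_c^\infty(B_{2r})$ equal one on $B_r$ and satisfy $|\Delta\eta|\le C(n)r^{-2}$. Then $\int_{B_r}|D^2u|\le\int\eta\Delta u=\int u\Delta\eta\le C(n)r^{n-2}\|u\|_{L^\infty(B_{2r})}$.
\end{proof}

\section{Interior $W^{2,p}$ regularity}

We now choose $\psi$ so that $O\Subset U$, which removes the last term of \eqref{key}. We keep \eqref{norm}, and note that $\mu=T\,dx$ by Theorem \ref{thm1}. Put
\[
d=k-1,\qquad m=n-d,\qquad q=q_*=\frac{d(d+1)}2,\qquad\tau(t,a)=\int_{B_a\cap\{T>t\}}T\,dx .
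\]
Let $1\le a<a+2s\le2$. For a set $\alpha$ of $m$ indices, let $x_\alpha\in\R^m$ denote the corresponding coordinates of $x$. Define
\[
h_\alpha(z)=\max\{h(x):x\in\overline{B_{a+s}},\ x_\alpha=z\},\qquad
\mathcal N=\sum_\alpha\int_{\R^m}(P^dh_\alpha)^{1/4}\,dz,
\]
with $h_\alpha(z)=0$ for $|z|>a+s$. Each $h_\alpha$ is bounded and upper semicontinuous.

\subsection{The cutoff}

If $h\le c\delta s^2$, an ordinary cutoff suffices for our purpose. The following construction, adapted from \cite[Lemmas 3.2 and 3.4]{L}, needs only the smallness of $\mathcal N$.

\begin{lemma}\label{cutoff}
Let $\eps$ and $\delta$ be as in Proposition \ref{main}. There is $c_1=c_1(n,k)>0$ such that, if
\begin{equation}\label{hyp}
\mathcal N\le c_1\eps^{1/4}s^{2m+1},
\end{equation}
then \eqref{cut} holds for some open set $U$ with $B_a\subset U\subset B_{a+s}$ and some $0\le\psi\in C^2(U)$ that vanishes in $B_a$ and tends to infinity at $\partial U$.
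\end{lemma}

\begin{proof}
We shall fix a small $c_2$ and a large $C_2$, depending only on $n$ and $k$, and then choose $c_1$. Put
\[
\eta=c_2\delta s^2,\qquad g=s^{-2}(h/\eta)^{1/(4m)} .
\]
By \eqref{hyp}, the function $s^{-2m}(h_\alpha/\eta)^{1/4}$ has a smooth positive majorant $f_\alpha$ on the closed ball of radius $3$ in $\R^m$, with integral at most $2c_1(c_0c_2)^{-1/4}$. Thus $f_\alpha(x_\alpha)\ge g(x)^m$ on $\overline{B_{a+s}}$. Let $J_\alpha$ be the smooth convex solution of $\det D^2J_\alpha=f_\alpha$ in that ball with zero boundary values \cite{CNS1}. By Alexandrov's maximum principle and convexity, $|J_\alpha|+|\nabla J_\alpha|\le C(\int f_\alpha)^{1/m}$ for $|z|\le2$. Hence, once $c_1$ is small, the convex function
\[
J(x)=1+C_2\sum_\alpha J_\alpha(x_\alpha)
\]
satisfies $0\le J\le1$ and $|\nabla J|\le1$ on $\overline{B_2}$.

Fix $x\in B_{a+s}$, and let $\nu_1\ge\dots\ge\nu_n\ge0$ be the eigenvalues of $D^2J(x)$. The eigenvectors for $\nu_k,\dots,\nu_n$ span a space $V$ of dimension $m$. By the Cauchy-Binet formula, some projection $V\ni\xi\mapsto\xi_\alpha$ has squared Jacobian at least $\binom nm^{-1}$. Since $D^2J[\xi,\xi]\ge C_2D^2J_\alpha[\xi_\alpha,\xi_\alpha]$, taking determinants on $V$ gives $\nu_k^m\ge\binom nm^{-1}C_2^mg^m$. An orthogonal projection of rank $k$ belongs to the open cone $\Gamma_k$, so it follows that
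\begin{equation}\label{J}
D^2J-c\,C_2\,gI\in\Gb\qquad\text{in }B_{a+s},\qquad c=c(n,k)>0 .
\end{equation}

Define
\[
\zeta=\frac{|x|^2-a^2}s-J,\qquad U=B_{a+s}\cap\{\zeta<1\},\qquad
\Psi(t)=\Big(\frac{t_+}{1-t}\Big)^{4m},\qquad\psi=\eta\Psi(\zeta).
\]
We have $\zeta\le0$ in $B_a$ and $\zeta>1$ on $\partial B_{a+s}$. Thus $\psi=0$ in $B_a$ and $\psi\to\infty$ at $\partial U$. Since $|\nabla\zeta|\le5/s$ and $\Psi',\Psi''\ge0$,
\[
-D^2\psi\ge\eta\Psi'D^2J-25\eta s^{-2}(\Psi'+\Psi'')I .
\]
Where $\zeta\le1/2$, the right side is at least $-Cc_2\delta I$, and \eqref{cut} holds if $c_2$ is small. For $1/2<t<1$ we have
\[
\frac{\Psi''}{\Psi'}=\frac{4m-1}t+\frac{4m+1}{1-t}\le16m\,\Psi^{1/(4m)},\qquad\Psi\ge1 .
\]
Where $\zeta>1/2$ and $h>\psi$, we also have $\Psi(\zeta)^{1/(4m)}\le s^2g$. At such points $-D^2\psi\ge\eta\Psi'(D^2J-CgI)$ with $C=C(n,k)$. By \eqref{J}, this matrix is in $\Gb$ if $C_2$ is large.
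\end{proof}

\subsection{Decay of the level sets}

\begin{lemma}\label{decay}
If $0<\eps\le1/8$, $\Lambda\le1+\eps$ and \eqref{hyp} holds, then
\[
\tau(KP,a)\le8K^2\eps\,\tau(P/K,a+s).
\]
\end{lemma}

\begin{proof}
Take $U$ and $\psi$ from Lemma \ref{cutoff}. Then $O\Subset U$, and \eqref{key} with $\chi=1$ near $\overline O$ gives
\[
\int_O(\Theta-1)\le4\eps|O|\le\tfrac12|O| .
\]
Since $\Theta-1\ge1$ on $\{T\le P/K\}$, it follows that
\[
|O|\le2\,|O\cap\{T>P/K\}|\le\frac{2K}P\,\tau(P/K,a+s).
\]
By Lemma \ref{env}(ii), $O$ contains almost every point of $B_a\cap\{T>KP\}$, and there $\Theta-1\ge T/(KP)$. Hence $\tau(KP,a)\le4\eps KP|O|$.
\end{proof}

\subsection{The height of the envelope}

The exponents $\beta_*$ and $q_*$ enter only through the next lemma.

\begin{lemma}\label{height}
Let $P\ge18M/s^2$.
\begin{enumerate}
\item[(i)] If $u\in C^{1,\beta}(B_3)$ with $\beta_*<\beta<1$, then $\mathcal N\le CP^{-\gamma}$, where $\gamma=\gamma(k,\beta)>0$ and $C$ depends on $n,k,\beta$ and $[\nabla u]_{C^{0,\beta}(B_3)}$.
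\item[(ii)] If $T\in L^q(B_2)$, then $\mathcal N\le C\big(P^{q-1}\tau(P,a+2s)\big)^{1/(2k+2)}$, where $C$ depends on $n,k$ and $\|T\|_{L^q(B_2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\overline{B_{a+s}}$ and let $r$ be a maximizing radius at $x$. By \eqref{radius}, $r\le s$.

(i) Since $\rho$ is even, $h(x)\le Cr^{1+\beta}-Pr^2\le CP^{-(1+\beta)/(1-\beta)}$. The condition $\beta>\beta_*$ says precisely that $(1+\beta)/(1-\beta)>d$.

(ii) Let $\theta=(T-P)_+$ in $B_{a+2s}$ and $\theta=0$ elsewhere. Let $F_\alpha(z)$ be the integral of $\theta^d$ over the $d$-plane $\{x_\alpha=z\}$, and let $\mathcal M$ be the Hardy-Littlewood maximal operator on $\R^m$. For $t\le r$, Jensen's inequality and Fubini's theorem give
\[
\kappa_t*\mu(x)\le P+C\Big(t^{-n}\int_{B_t(x)}\theta^d\Big)^{1/d}\le P+Ct^{-1}\mathcal MF_\alpha(x_\alpha)^{1/d}.
\]
By \eqref{mean},
\[
h(x)\le Cr\,\mathcal MF_\alpha(x_\alpha)^{1/d}-\tfrac12Pr^2\le CP^{-1}\mathcal MF_\alpha(x_\alpha)^{2/d}.
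\]
As $q-d=d(d-1)/2$, this yields $(P^dh_\alpha)^{1/4}\le C(P^{q-d}\mathcal MF_\alpha)^{1/(2d)}$. The weak $(1,1)$ inequality implies Kolmogorov's bound $\int_{|z|\le2}(\mathcal MF)^{1/(2d)}\le C\|F\|_{L^1}^{1/(2d)}$. Therefore
\[
\mathcal N\le C\Big(P^{q-d}\int\theta^d\Big)^{1/(2d)} .
\]
Finally, $d=\frac d{d+2}+\frac2{d+2}\,q$ and $q-d=\frac d{d+2}(q-1)$, so H\"older's inequality gives
\[
P^{q-d}\int\theta^d\le\Big(P^{q-1}\int\theta\Big)^{d/(d+2)}\Big(\int\theta^q\Big)^{2/(d+2)} .\qedhere
\]
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $p\ge q$. Fix $\eps$ by $8K^2\eps=K^{-2p}$. Using the modulus of $f$, choose $\varrho<(R-r)/4$ so that $f$ oscillates by at most $\eps\lambda$ on $B_{4\varrho}(x_0)$ for every $x_0\in\overline{B_r}$. Rescaling such a ball to $B_4$ and multiplying $u$ by a constant gives \eqref{norm} with $\Lambda=1+\eps$. Since $|D^2u|\le T$ and Lemma \ref{lip} bounds $\nabla u$, a finite covering reduces the theorem to a bound for $\|T\|_{L^p(B_1)}$. From now on, constants depend only on the data in the statement. When $k=2$ we always use case (ii) of Lemma \ref{height}. This is possible because then $q=1$ and $\|T\|_{L^1(B_2)}\le CM$.

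Put
\[
P_j=K^{2j}P_0,\qquad a_j=1+\frac1{j+1},\qquad s_j=\frac{a_j-a_{j+1}}2 .
\]
We require $P_0\ge P_*$, where $P_*$ is so large that $K^{2j}P_*\ge18M/s_j^2$ for all $j$. We claim that, for a suitable $P_0\le C$,
\begin{equation}\label{ind}
\tau(P_j,a_j)\le K^{-2pj}\,\tau(P_0,2)\qquad(j\ge0).
\end{equation}
This is trivial for $j=0$. Assume it for some $j$, and take $P=KP_j$, $a=a_{j+1}$ and $s=s_j$. In the two cases of Lemma \ref{height} we get, respectively,
\[
\mathcal N\le C\big(K^{2j}P_0\big)^{-\gamma}\qquad\text{and}\qquad
\mathcal N\le C\big(K^{-2j}P_0^{q-1}\tau(P_0,2)\big)^{1/(2k+2)} .
\]
Both bounds decay geometrically in $j$, whereas $s_j$ decays polynomially. So \eqref{hyp} holds, provided that $P_0^{-1}$ in the first case, or $P_0^{q-1}\tau(P_0,2)$ in the second, is below a positive constant independent of $j$. Lemma \ref{decay} then gives \eqref{ind} for $j+1$.

It remains to choose $P_0$. In the H\"older case any large value works. For $k=2$ the same is true by \eqref{log}. In the Sobolev case with $k\ge3$ we have $q>1$ and
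\[
\int_0^\infty t^{q-1}\tau(t,2)\,\frac{dt}t=\frac1{q-1}\int_{B_2}T^q\le C .
\]
Hence each interval $[P_*,e^\ell P_*]$ contains a $P_0$ with $P_0^{q-1}\tau(P_0,2)\le C/\ell$, and we take $\ell$ large. This proves \eqref{ind}.

It follows that $\tau(t,1)\le C\min\{1,t^{-p}\}$ for all $t>0$, and so
\[
\int_{B_1}T^p\,dx=(p-1)\int_0^\infty t^{p-2}\tau(t,1)\,dt\le C .\qedhere
\]
\end{proof}

\end{document}
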